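\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\MF}{\textsf{Max-Flow}\xspace}
\newcommand{\APMF}{\textsf{All-Pairs Max-Flow}\xspace}
\newcommand{\STMF}{\textsf{ST-Max-Flow}\xspace}
\newcommand{\GMF}{\textsf{Global Max-Flow}\xspace}
\newcommand{\Net}{\mathcal N}
\newcommand{\Code}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\poly}{poly}

\title{Cubic Lower Bounds for Approximate All-Pairs Max-Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

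\begin{document}
\maketitle

\begin{abstract}
Krauthgamer and Trabelsi [TALG 2018] showed that \APMF in directed graphs with $n$ nodes, $O(n)$ edges and capacities in $[n]$ needs time $n^{3-o(1)}$, unless exhaustive search for MAX-CNF-SAT can be beaten. Their reduction detects a single unit in a flow of value about $n$. We prove that the cubic bound holds even if the flow values are only approximated within a factor $1+n^{-1/2}$. More generally, for $0<c\le 1/2$, accuracy $1+n^{-c}$ needs time $n^{2+2c-o(1)}$, where the earlier reduction gives $n^{2+c-o(1)}$. The bound extends to prescribed sets of sources and sinks. It assumes only that randomized algorithms cannot beat exhaustive search for CNF-SAT with clauses of unrestricted width.

For the exact problem we weaken the assumption to the hardness of satisfiability for nondeterministic branching programs, and for arbitrary circuits if large capacities are allowed. We also obtain cubic lower bounds for approximating all edge connectivities of a directed graph within additive error $\sqrt n$, and for approximating only the largest flow value of a sparse capacitated graph. The main tool is a cut gadget that evaluates any function of a codeword, using little capacity at each input bit. We apply it to every step of the sum-check protocol.
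\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a directed graph with $n$ nodes, $m$ edges and positive integer capacities. We write $\flow(s,t)$ for the value of a maximum flow from $s$ to $t$, and $[k]=\{1,\dots,k\}$. For polynomially bounded capacities, one such value can be computed in time $m^{1+o(1)}$~\cite{CKL22}. We study how much can be saved when many values are wanted in the same graph.

\begin{definition}[\STMF]
The input is $G$ and sets $S,T\subseteq V$. The output is $\flow(s,t)$ for all distinct $s\in S$ and $t\in T$.
\end{definition}

\begin{definition}[\APMF]
This is \STMF with $S=T=V$.
\end{definition}

\begin{definition}[\GMF]
The input is $G$, and the output is $\max_{s\ne t}\flow(s,t)$.
\end{definition}

An algorithm \emph{approximates} one of these problems within a factor $1+\xi$ if, for every required value $F$, it outputs a number in $[F/(1+\xi),(1+\xi)F]$. Algorithms may be randomized with bounded error. Throughout, $N$ is the number of variables of a satisfiability instance, and logarithms are to base $2$.

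\subsection{Prior Work}

In undirected graphs with edge capacities, a representation of all flow values can be computed in almost-linear time~\cite{ALPS23}. In directed graphs with unit capacities, \APMF can be solved in time $O(m^\omega)$, where $\omega$ is the matrix multiplication exponent~\cite{CLL11}.

Conditional lower bounds for multiple pairs were first proved by Abboud, Vassilevska Williams and Yu~\cite{AVY15}. Our starting point is the main theorem of Krauthgamer and Trabelsi~\cite[Theorem~1.6]{KT18}. It says that an $O((|S||T|m)^{1-\varepsilon})$-time algorithm for \STMF, with $m=O(n)$ and capacities in $[n]$, would solve MAX-CNF-SAT with $O(N)$ clauses in time $O(2^{(1-\delta)N})$. Their reduction also handles more clauses, with polynomial overhead. For unit capacities they proved the bounds $(mn)^{1-o(1)}$ for \APMF and $n^{2-o(1)}$ for \GMF in sparse graphs.

The cubic bound was later transferred to undirected graphs with node capacities~\cite{AKT20}. For dense graphs there are lower bounds from $4$-Clique~\cite{AGI19,HLSW23}, and there are subquartic nondeterministic algorithms, which limit what reductions from satisfiability can show~\cite{Tra25,Tra26}. All these results concern exact values. The reduction of~\cite{KT18} separates the values $F$ and $F-1$, at a cost of about $F$ per pair, so it yields the bound $(|S||T|/\xi)^{1-o(1)}$ for accuracy $1+\xi$ with $\xi\ge1/n$. We know of no stronger bound for approximation.

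The choice of hypothesis now needs some care. As reported in~\cite[Section~1.1]{Tra26}, subexponential algorithms for SAT of any fixed clause width have been announced. They would refute the Strong Exponential Time Hypothesis (SETH) in its usual form, but they do not by themselves apply to clauses of unrestricted width. All our reductions therefore handle unrestricted width and superpolynomially many clauses.

\subsection{Our Contribution}

By~\cite{CKL22}, the running time in the theorem of~\cite{KT18} cannot be raised by a polynomial factor. We strengthen the theorem in two other respects, the accuracy required of the algorithm and the hypothesis. Our results on approximation have the following conclusion.

\begin{quote}
$(\star)$\quad For some $\delta,\kappa>0$, there are randomized $O(2^{(1-\delta)N})$-time algorithms for CNF-SAT with up to $2^{N^\kappa}$ clauses and for MAX-CNF-SAT with up to $N^{1+\kappa}$ clauses, in both cases of unrestricted width.
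\end{quote}

\paragraph*{Capacitated Networks}
Our main result makes the dependence on $1/\xi$ quadratic instead of linear.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$, $c_1,c_2\in[0,1]$ and $c\in(0,1/2]$ with $c_1+c_2+2c>1$. Consider acyclic graphs with $n$ nodes, $O(n)$ edges and capacities in $[n]$, with $|S|=\lceil n^{c_1}\rceil$ and $|T|=\lceil n^{c_2}\rceil$. If \STMF on these graphs can be approximated within a factor $1+n^{-c}$ in time $O((|S||T|\,n^{2c})^{1-\varepsilon})$, then $(\star)$ holds.
\end{theorem}

The condition $c_1+c_2+2c>1$ only says that the bound exceeds the input size. At $c=1/2$ we obtain the full bound $(|S||T|m)^{1-o(1)}$. At this accuracy, then, one essentially cannot do better than computing every flow exactly and separately.

\begin{corollary}\label{cor:ap}
Fix $\varepsilon>0$ and $c\in(0,1/2]$. If \APMF with $O(n)$ edges and capacities in $[n]$ can be approximated within a factor $1+n^{-c}$ in time $O(n^{2+2c-\varepsilon})$, then $(\star)$ holds.
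\end{corollary}

For exact values we can start from much more general satisfiability problems. A \emph{nondeterministic branching program} of size $s$ is a directed graph with $s$ edges, each labelled by a literal or a constant, together with a start node and an accepting node. It accepts an assignment if some path from the start to the accepting node has only true labels.

\begin{theorem}\label{thm:exact}
Fix $\varepsilon>0$ and $c_1,c_2\in[0,1]$ with $c_1+c_2>0$. Consider \STMF in acyclic graphs with $O(n)$ edges, $|S|=\lceil n^{c_1}\rceil$ and $|T|=\lceil n^{c_2}\rceil$. There is $\delta>0$ such that the following hold, by deterministic reductions.
\begin{enumerate}
\item[(a)] If the problem can be solved in time $O((|S||T|n)^{1-\varepsilon})$ for capacities in $[n]$, then satisfiability of nondeterministic branching programs of size $s$ can be decided in time $2^{(1-\delta)N}\poly(N,s)$.
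\item[(b)] If it can be solved in time $(|S||T|n)^{1-\varepsilon}\poly(\log U)$ for capacities in $[U]$, then satisfiability of arbitrary Boolean circuits of size $s$ can be decided in time $2^{(1-\delta)N}\poly(N,s)$.
\end{enumerate}
\end{theorem}

Branching programs of polynomial size can evaluate formulas and count satisfied clauses, so part~(a) contains the main theorem of~\cite{KT18}. A deterministic algorithm as in part~(b) would imply $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$, by~\cite{Wil13}.

\paragraph*{Uncapacitated Networks}
The bound $(mn)^{1-o(1)}$ for unit capacities survives an additive error of $\sqrt{m/n}$.

\begin{theorem}\label{thm:unit}
Fix $\varepsilon>0$ and $c\in(0,1/2]$. Suppose that \APMF in simple acyclic graphs with unit capacities and $O(n^{1+2c})$ edges can be solved up to additive error $n^c$ in time $O(n^{2+2c-\varepsilon})$. Then $(\star)$ holds.
\end{theorem}

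\paragraph*{The Largest Flow Value}
With capacities, the cubic bound holds even when the output is a single number.

\begin{theorem}\label{thm:global}
Fix $\varepsilon>0$. If \GMF with $O(n)$ edges and capacities in $[n]$ can be approximated within a factor $1+n^{-1/2}$ in time $O(n^{3-\varepsilon})$, then $(\star)$ holds.
\end{theorem}

\paragraph*{Techniques}
As in~\cite{KT18}, we split an assignment into three parts $(\alpha,\beta,\gamma)$. The source specifies $\alpha$, the sink specifies $\gamma$, and the rest of the graph searches over $\beta$. The difficulty is that one satisfying $\beta$ out of $n$ must change the flow by about $\sqrt n$ units, while the total flow remains about $n$.

We first write the search as a sum of values of a low-degree polynomial, using Razborov's probabilistic polynomials~\cite{Raz87} in the manner of~\cite{AWY15}. The graph then evaluates the whole tree of partial sums of the sum-check protocol~\cite{LFKN92}. Related arithmetizations underlie the Merlin--Arthur protocol for disjointness~\cite{AW09} and distributed PCPs~\cite{ARW17}. The $q$ children of each node of the tree form a Reed--Solomon codeword. This redundancy lets a cut gadget enforce the value of the parent about $\sqrt q$ times more firmly than the value of each child is enforced, and these gains multiply along the tree. The gadget joins lattice points that differ by a codeword, an idea taken from constructions of Ruzsa--Szemer\'edi graphs~\cite{FLN02,GKK12}. The simulation of ordinary circuits by geometrically scaled capacities goes back to~\cite{GSS82}, and the use of branching programs as a source of fine-grained hardness to~\cite{AHVW16}.

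We do not obtain a superquadratic bound for constant accuracy, and we do not rule out time $n^{2+o(1)}\poly(1/\xi)$ for sparse graphs. We also do not know whether Theorem~\ref{thm:main} holds under the weaker hypotheses of Theorem~\ref{thm:exact}.

\section{Reduction to Exact Multiple-Pairs \MF}\label{sec:exact}

This section proves Theorem~\ref{thm:exact} and sets up the tools for the later sections. We argue about cuts throughout.

A \emph{network} $\Net$ is a directed graph whose capacities are nonnegative integers or $\infty$. It has $d$ input bits. A bit $x$ is represented by two nodes $x^0,x^1$, called its \emph{rails}, and is negated by exchanging them. One input bit is the constant $1$, and we call its rails $\bot=x^0$ and $\top=x^1$. We require that all infinite edges go from a set $L$ to a disjoint set $R$, and that neither set contains a rail.

A \emph{state} declares each node \emph{on} or \emph{off}. Its \emph{cost} is the total capacity of the edges from on-nodes to off-nodes. The rails of a bit \emph{represent} the value $a$ if $x^a$ is on and $x^{1-a}$ is off. For an input vector $x$, let $\val(x)$ be the least cost of a state whose input rails represent $x$. The \emph{size} of $\Net$ is its number of nodes and edges. Its \emph{weight} $W$ is the sum of its finite capacities. Turning off all of $L$ shows that $\val(x)\le W$.

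\begin{lemma}\label{lem:graph}
Let $\Net$ be a network of size $s$ and weight $W\geq1$. Split its $d$ input bits into two groups, with the constant in the first, and let $A$ and $C$ be lists of assignments to the two groups. Put $W'=(d+2)W$. With $O(s+(|A|+|C|)d)$ arithmetic operations one can construct an acyclic graph $G$ of that size, with capacities in $[W']$ and a node for every entry of $A$ and of $C$, such that
\[
\flow(\alpha,\gamma)=(d+1)W+\val(\alpha,\gamma)\le W'\qquad\text{for all }\alpha\in A,\ \gamma\in C.
\]
\end{lemma}

\begin{proof}
The nodes of $G$ are those of $\Net$, a node $v_e$ for every finite edge $e$ of $\Net$, two nodes $s^*,t^*$, and the entries of $A$ and $C$. We keep the infinite edges of $\Net$ and add the following edges.
\begin{itemize}
\item Infinite edges $\alpha\to s^*$ and $t^*\to\gamma$, for all $\alpha$ and $\gamma$.
\item For a finite edge $e=(u,v)$ of capacity $a$, infinite edges $u\to v_e$ and $v\to v_e$, and edges $s^*\to v$ and $v_e\to t^*$ of capacity $a$.
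\item For a rail $r$ of the first group, an edge $r\to t^*$ of capacity $W$, and an infinite edge $\alpha\to r$ for every $\alpha$ under which $r$ should be on.
\item For a rail $r$ of the second group, an edge $s^*\to r$ of capacity $W$, and an infinite edge $r\to\gamma$ for every $\gamma$ under which $r$ should be off.
\end{itemize}
We merge parallel edges and delete edges of capacity zero. All edges go forward in the order $A$, $s^*$, $V(\Net)\setminus R$, $R$, $\{v_e\}$, $t^*$, $C$, so $G$ is acyclic.

Fix $\alpha,\gamma$ and a finite cut between them, and call its source side on. Then $s^*$ is on and $t^*$ is off. The other nodes of $A$ have no incoming edges and the other nodes of $C$ have no outgoing edges, so all of them can be placed at no cost. With $v_e$ placed optimally, the four edges made for $e$ cost
\[
a\,[u\text{ or }v\text{ on}]+a\,[v\text{ off}]=a+a\,[u\text{ on and }v\text{ off}].
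\]
Hence the cut costs $W$, plus the cost of the induced state of $\Net$, plus $W$ for every rail of the first group that is on and every rail of the second group that is off. The infinite edges force one such charge for each input bit. There is a second charge exactly when the rails of the bit fail to represent its value. The best cut with correct input rails therefore costs $(d+1)W+\val(\alpha,\gamma)\le W'$, and every other cut costs at least $W'$.

Finally, replace $\infty$ by $W'$, which does not change the minimum. We continue to call these edges infinite.
\end{proof}

We build networks out of gates. A \emph{gate} for a function $h:\Code\to\{0,1\}$, where $\Code\subseteq\{0,1\}^k$, is a network with $k$ input bits besides the constant, and with two further rails for an output bit. It has a \emph{base cost} $E$ and a \emph{strength} $w$, such that whenever the input rails represent a word $x\in\Code$,
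\begin{itemize}
\item the cheapest state whose output rails represent $h(x)$ costs exactly $E$, and
\item every state with any of the other three settings of the output rails costs at least $E+w$.
\end{itemize}
The \emph{load} of the gate on an input bit is the total capacity of its edges that touch the rails of that bit. Multiplying all capacities by an integer multiplies the base cost, strength, loads and weight by that integer.

\begin{lemma}\label{lem:compose}
Let a network consist of a sequence of gates, each reading input bits or outputs of earlier gates, possibly negated, together with finite \emph{read-out} edges from output rails to $\bot$. Suppose that the strength of each gate is at least the total capacity of the edges outside the gate that touch its output rails. Let $x$ be an input such that, when the gates are evaluated in order, each receives a word in its domain. Then $\val(x)$ is the sum of the base costs plus the capacity of the read-out edges whose tails are on in this evaluation.
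\end{lemma}

\begin{proof}
Take a cheapest state for $x$ and visit the gates in order. When we reach a gate, its input rails are already correct. Reset its remaining nodes to a cheapest state with the correct output. If the output rails do not change, the cost does not increase. If they change, the gate saves at least its strength, which covers any increase on the edges outside it. The final state is thus still a cheapest state, and it has the stated cost.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let a Boolean circuit consist of $s\ge1$ AND operations of fan-in two, with negations allowed on wires, and let its depth be $D_0$. For every integer $w\ge1$, it can be implemented by gates of total size $O(s)$ and total weight at most $2\cdot12^{D_0}w$, so that the output gate has strength $w$ and all other gates satisfy the condition of Lemma~\ref{lem:compose}.
\end{lemma}

\begin{proof}
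For $o=x\wedge y$, take the edges $\top\to o^1$ and $o^0\to\bot$ with capacity $1$, and the edges
\[
x^0\to o^0,\qquad y^0\to o^0,\qquad o^1\to x^1,\qquad o^1\to y^1,\qquad x^1\to y^0
\]
with capacity $2$. If $x=y=1$, the last edge is cut, and each output rail costs $0$ when correct and $1$ when wrong. Otherwise the last edge is not cut, and each output rail costs $1$ when correct and at least $2$ when wrong. This is a gate with base cost $2$, strength $1$, weight $12$, and load $6$ on each of $x$ and $y$.

Discard gates that do not lead to the output. Scale the output gate by $w$. Scale every other gate by six times the sum of the scaling factors of the gates that read it, counted with multiplicity. At most $2^j$ paths of length $j$ end at the output gate, so the factors sum to at most $w\sum_{j<D_0}12^j\le 12^{D_0}w/11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\lambda=1+c_1+c_2$. Split the variables into $U_1,U_2,U_3$ with $|U_1|=\lfloor c_1N/\lambda\rfloor$ and $|U_3|=\lfloor c_2N/\lambda\rfloor$, so that $|U_2|=N/\lambda+O(1)$. Let $A,B,C$ list all assignments to these three sets. We construct a network whose input bits are the constant and $U_1\cup U_3$. Its value $\val(\alpha,\gamma)$ will be a known constant plus the number of $\beta\in B$ for which $(\alpha,\beta,\gamma)$ is accepted.

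For (a), take a copy of the program for each $\beta$, with $\beta$ substituted into the labels. Consider a program edge $(u,v)$. Let $r$ be the rail that is on when its label is true, and let $\bar r$ be the opposite rail. Replace the edge by two new nodes $p,p'$ and the six unit edges
\[
u\to p\to p'\to v,\qquad \bar r\to p,\qquad p'\to r,\qquad r\to\bot .
\]
If the label is false, the path $\bar r\to p\to p'\to r$ costs at least $1$. Putting $p$ on and $p'$ off gives total cost exactly $1$, whatever the states of $u$ and $v$. If the label is true, the least cost is $1+[u\text{ on and }v\text{ off}]$. Add unit edges from $\top$ to the start node and from the accepting node to $\bot$. The least cost of the copy is then $s+1$ if it accepts, and $s$ otherwise. The network has size and weight $2^{N/\lambda}\poly(N,s)$.

For (b), write the circuit with $O(s)$ AND operations and negations. For each $\beta$, apply Lemma~\ref{lem:circuit} with $w=1$ to a copy in which $\beta$ is given by constants. Add a unit read-out edge at the $1$-rail of its output, and use Lemma~\ref{lem:compose}. The size is again $2^{N/\lambda}\poly(N,s)$, and the weight is $2^{O(N+s)}$.

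Apply Lemma~\ref{lem:graph} and add isolated nodes, so that $n=2^{N/\lambda}\poly(N,s)$ exceeds the number of edges and, in case (a), all capacities. Choose any $S\supseteq A$ and $T\supseteq C$ of the required sizes. Up to $\poly(N,s)$ factors, the construction takes time $2^{N/\lambda}$, the assumed algorithm takes time $2^{(1-\varepsilon)N}$, and scanning the answers for $A\times C$ takes time $2^{(1-1/\lambda)N}$. So $\delta=\min\{\varepsilon,1/\lambda,1-1/\lambda\}$ works.
\end{proof}

\section{Reduction to Approximate Multiple-Pairs \MF}\label{sec:approx}

We now prove Theorem~\ref{thm:main}. In Lemma~\ref{lem:circuit} the load of a gate exceeds its strength, so capacities shrink towards the output. The next lemma reverses this for inputs that come from a good code. When $\Delta=\Omega(k)$, its load is smaller than its strength by a factor $\Omega(\sqrt k)$.

\begin{lemma}\label{lem:amplify}
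For all integers $k\ge2$ and $1\le\Delta\le k$ there is a positive integer $w=2^{O(k\log k)}$ with the following property. Let $\Code\subseteq\{0,1\}^k$ have minimum Hamming distance at least $\Delta$, and let $h:\Code\to\{0,1\}$ be arbitrary. Then $h$ has a gate of strength $w$ whose load on each of the $k$ input bits is at most
\[
2^{15}\,\frac{k^{3/2}}{\Delta^2}\;w .
\]
Its size, its weight and the time to construct it from the table of $h$ are $2^{O(k\log k)}$.
\end{lemma}

\begin{proof}
Write input words as vectors in $\{\pm1\}^k$, so that distinct $x,y\in\Code$ satisfy $\ip{x,y}\le k-2\Delta$. Let $J=\lceil3\sqrt k\rceil\le4\sqrt k$. For $j\in\mathbb Z$ and $z\in\mathbb Z^k$ define
\[
u(j)=\max\{J-|j|,0\},\qquad \pi(z)=\prod_{i=1}^k u(z_i)^2,\qquad P=\sum_z\pi(z).
\]
Let $\Lambda$ be the support of $\pi$, and set $w=\lfloor\Delta^2P/8\rfloor\ge\Delta^2P/16$. We first show that $\pi$ overlaps substantially with its shift by any sign vector.

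\begin{claim}\label{clm:overlap}
For every $x\in\{\pm1\}^k$,
\[
\sum_{z:\ |\ip{z,x}|\le14k}\min\{\pi(z),\pi(z-x)\}\ \ge\ P/4 .
\]
\end{claim}

\begin{proof}[Proof of Claim]
We have $\sum_ju(j)^2=(2J^3+J)/3$ and $\sum_j(u(j)-u(j-1))^2=2J$. Therefore
\[
\frac{\sum_ju(j)u(j\pm1)}{\sum_ju(j)^2}=1-\frac{3}{2J^2+1}\ge1-\frac1{6k}.
\]
Multiplying over the coordinates gives $\sum_z\sqrt{\pi(z)\pi(z-x)}\ge5P/6$. By Cauchy--Schwarz, the square of this sum is at most
\[
\sum_z\min\{\pi(z),\pi(z-x)\}\cdot\sum_z\max\{\pi(z),\pi(z-x)\}.
\]
The second factor is at most $2P$, so the first is at least $25P/72>P/3$.

Under the distribution $\pi/P$, the coordinates of $z$ are independent, have mean zero, and are bounded by $J$. Hence $\mathbb E\ip{z,x}^2\le16k^2$. By Chebyshev's inequality, the points with $|\ip{z,x}|>14k$ have total $\pi$-weight at most $16P/196<P/12$. Removing them leaves at least $P/4$.
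\end{proof}

\emph{Threshold nodes.} A threshold node $v$ with parameters $(z,\theta)\in\Lambda\times\mathbb Z$ has the following edges. For each $i$ with $z_i\neq0$, it is joined in both directions, with capacity $|z_i|\pi(z)$, to the rail that is on when $x_i=\operatorname{sign}(z_i)$. It also has an edge of capacity $|\theta|\pi(z)$, which goes to $\bot$ if $\theta>0$ and comes from $\top$ if $\theta<0$. On input $x$ these edges cost
\begin{equation}\label{eq:threshold}
\begin{aligned}
&\pi(z)\Big(\tfrac12(\|z\|_1-\ip{z,x})+\max\{\theta,0\}\Big)&&\text{if $v$ is on,}\\
&\pi(z)\Big(\tfrac12(\|z\|_1+\ip{z,x})+\max\{-\theta,0\}\Big)&&\text{if $v$ is off.}
\end{aligned}
\end{equation}
The \emph{margin} of $v$ is the cost of its finite edges when it is off, minus their cost when it is on, divided by $\pi(z)$. For the edges above it equals $\ip{z,x}-\theta$.

\emph{One output rail.} We treat the two output rails separately, with disjoint sets of threshold nodes. Let $o$ be one of them, and let $\Code_o\subseteq\Code$ be the set of words for which $o$ should be on. For every $z\in\Lambda$ and every integer $\theta$ with $|\theta|\le16k$, create
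\begin{itemize}
\item a threshold node $L_{z,\theta}$ with parameters $(z,\theta)$, and
\item a threshold node $R_{z,\theta}$ with parameters $(z,\theta-k+2\Delta)$, which also receives an edge from $o$ of capacity $2\Delta\pi(z)$.
\end{itemize}
For every $y\in\Code_o$ with $z-y\in\Lambda$, add an infinite edge $L_{z,\theta}\to R_{z-y,\theta}$. On input $x$, the endpoints of this edge satisfy
\begin{equation}\label{eq:margin}
\operatorname{margin}(R_{z-y,\theta})-\operatorname{margin}(L_{z,\theta})=k-\ip{y,x}-2\Delta\,[o\text{ off}].
\end{equation}

Fix $x\in\Code$ and the state of $o$. If we ignore the infinite edges, a cheapest state is the \emph{greedy} one, which turns on exactly the threshold nodes of positive margin. Denote the cost of its finite edges by $E_{\rm on}$ or $E_{\rm off}$, according to the state of $o$. Clearly $E_{\rm on}\ge E_{\rm off}$. Neither number depends on $x$. Indeed, by~\eqref{eq:threshold} the input enters only through $\ip{z,x}$. The map $z\mapsto(z_ix_i)_i$ permutes $\Lambda$, preserves $\pi(z)$ and $\|z\|_1$, and turns $\ip{z,x}$ into $\sum_iz_i$.

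If $o$ is on, or if $x\notin\Code_o$, then~\eqref{eq:margin} is nonnegative for all $y\in\Code_o$. The greedy state then cuts no infinite edge, so it is optimal.

Suppose instead that $o$ is off and $x\in\Code_o$. The infinite edges with $y=x$ form a matching. Fix $z$ with $z,z-x\in\Lambda$ and $|\ip{z,x}|\le14k$. For $j=0,\dots,2\Delta$, the threshold $\theta=\ip{z,x}-j$ lies in the allowed range. The node $L_{z,\theta}$ has margin $j$, and $R_{z-x,\theta}$ has margin $j-2\Delta$. In a state of finite cost, the first is off or the second is on. This pair therefore costs at least
\[
\min\{j,2\Delta-j\}\cdot\min\{\pi(z),\pi(z-x)\}
\]
more than it contributes to $E_{\rm off}$. The pairs are disjoint, and $\sum_{j=0}^{2\Delta}\min\{j,2\Delta-j\}=\Delta^2$. By Claim~\ref{clm:overlap}, every state costs at least $E_{\rm off}+\Delta^2P/4\ge E_{\rm off}+2w$.

Now add an edge $\top\to o$ of capacity $E_{\rm on}-E_{\rm off}$ and an edge $o\to\bot$ of capacity $w$. The least costs become
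\[
\begin{array}{c|cc}
 & o\text{ on} & o\text{ off}\\ \hline
x\in\Code_o & E_{\rm on}+w & \ge E_{\rm on}+2w\\
x\in\Code\setminus\Code_o & E_{\rm on}+w & E_{\rm on}
\end{array}
\]
In both rows, the wrong state of $o$ costs at least $w$ more than the correct one.

\emph{The whole gate.} Exactly one of the two output rails should be on. The two halves together are thus a gate with base cost $2E_{\rm on}+w$ and strength $w$. For each $z$ there are $4(32k+1)\le132k$ threshold nodes. Each has edges of total capacity at most $8\sqrt k\,\pi(z)$ at a given input bit. So the load is at most $1056\,k^{3/2}P\le2^{15}k^{3/2}w/\Delta^2$. Finally, $|\Lambda|$ and $P$ are $2^{O(k\log k)}$ and $|\Code|\le2^k$, which gives the remaining bounds.
\end{proof}

Next we arrange these gates in a tree. In the following lemma, $\eta$ is a constant and $b$ is sufficiently large.

\begin{lemma}\label{lem:sumcheck}
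Let $0<\eta\le1/8$, $K\le b^\eta$ and $r=2^{o(b)}$. Let $B$ be a set of size $2^b$, with given bits $Y_{ji}(\beta)$ for $j\in[K]$, $i\in[r]$ and $\beta\in B$. For $X,Z\in\{0,1\}^{K\times r}$ define
\[
\Phi(X,Z)=\sum_{\beta\in B}\ \prod_{j=1}^K\ \sum_{i=1}^r X_{ji}\,Y_{ji}(\beta)\,Z_{ji}\ \bmod 2 .
\]
In time $2^{(1+3\eta)b}$ one can construct a network with inputs $X,Z$, of size and weight at most $2^{(1+3\eta)b}$, and integers $V_0$ and $g\ge2^{(1/2-\eta)b}$, such that
\[
\val(X,Z)=V_0+g\cdot\Phi(X,Z)\qquad\text{for all }X,Z.
\]
\end{lemma}

\begin{proof}
Choose $q=2^\ell$ with $\sqrt b\le q<2\sqrt b$. Represent each element of the field $\F_q$ by $\ell$ bits, using a basis over $\F_2$ that contains $1$. Let $H\subseteq\F_q$ have size $t=\lfloor q/(2K)\rfloor$, and let $D=\lceil b/\log t\rceil$. Since $\log t\ge(1/2-\eta)\log b-O(1)$,
\begin{equation}\label{eq:leaves}
2^b\le t^D\le q^D\le2^{b/(1-2\eta)+o(b)}\le2^{(1+8\eta/3+o(1))b}.
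\end{equation}
Identify $B$ with a subset of $H^D$, and set $Y_{ji}=0$ on the rest of $H^D$. Let $\hat Y_{ji}:\F_q^D\to\F_q$ be the polynomial of degree less than $t$ in each variable that agrees with $Y_{ji}$ on $H^D$. By interpolating one coordinate at a time, we tabulate all these polynomials in time $q^D2^{o(b)}$.

For an input $(X,Z)$ define
\begin{align*}
Q_0(y)&=\prod_{j=1}^K\sum_{i=1}^rX_{ji}\,\hat Y_{ji}(y)\,Z_{ji}&&(y\in\F_q^D),\\
Q_p(y)&=\sum_{a\in H}Q_{p-1}(y,a)&&(1\le p\le D,\ y\in\F_q^{D-p}).
\end{align*}
Each $Q_p$ has degree at most $K(t-1)<q/2$ in each variable. As the field has characteristic two, $Q_D=\Phi(X,Z)$. The network computes every bit of every value $Q_p(y)$.

\emph{Levels $p\ge1$.} Let $\Code$ consist of the value tables of univariate polynomials of degree less than $q/2$, written in binary. These words have length $k=q\ell$ and distance at least $\Delta=q/2$. For every input and every $y\in\F_q^{D-p}$, the word $(Q_{p-1}(y,a))_{a\in\F_q}$ belongs to $\Code$, and it determines $Q_p(y)$. We compute each of the $\ell$ bits of $Q_p(y)$ by a gate from Lemma~\ref{lem:amplify}. Before scaling, these gates have a common strength $w$ and load at most $2^{17}\ell^{3/2}w/\sqrt q$. Their size, weight and strength are $2^{O(\sqrt b\log^2b)}=2^{o(b)}$. We scale the gates of level $p$ by $\rho^p$, where
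\[
\rho=\Big\lfloor\frac{\sqrt q}{2^{17}\ell^{5/2}}\Big\rfloor=q^{1/2-o(1)} .
\]
A bit of level $p-1$ is read by exactly $\ell$ gates. Their total load on it is at most
\[
\ell\cdot\rho^p\cdot2^{17}\ell^{3/2}w/\sqrt q\ \le\ \rho^{p-1}w .
\]
For $p\ge2$, this is the strength of the gate that produces the bit.

\emph{Level $0$.} Here strength $w$ suffices. For fixed $y$, every bit of an inner sum in $Q_0(y)$ is a parity of some of the products $X_{ji}Z_{ji}$. Every bit of a product of two field elements is a parity of at most $\ell^2$ products of their bits. Thus every bit of $Q_0(y)$ has a circuit of depth $O(1+\log r+\log K\log\ell)=o(b)$, and hence of size $2^{o(b)}$. We implement these circuits separately by Lemma~\ref{lem:circuit}, with output strength $w$. Each has weight $2^{o(b)}$.

\emph{The read-out.} Take the bit of $Q_D$ that is the coefficient of $1$. Add an edge of capacity $g=\rho^Dw$ from its $1$-rail to $\bot$. All conditions of Lemma~\ref{lem:compose} hold, so $\val=V_0+g\Phi$, where $V_0$ is the sum of the base costs. By~\eqref{eq:leaves}, $g\ge(q^D)^{1/2-o(1)}\ge2^{(1/2-\eta)b}$. Level $p$ has size and weight at most $q^{D-p}\rho^p2^{o(b)}\le q^D2^{o(b)}$. Summing over the levels and using~\eqref{eq:leaves} again bounds the size, the weight and the construction time.
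\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=c_1+c_2+2c>1$. Choose $\eta\in(0,1/8]$ such that
\begin{equation}\label{eq:eta}
(1+13\eta)\cdot\max\{1-\varepsilon,\,1/\lambda\}<1,
\end{equation}
and let $\kappa=\eta/3$. Split the variables into $U_1,U_2,U_3$ with $|U_1|=\lfloor c_1N/\lambda\rfloor$ and $|U_3|=\lfloor c_2N/\lambda\rfloor$, so that $b:=|U_2|=2cN/\lambda+O(1)$. Let $A,B,C$ list the assignments to the three sets. Call a function $f:A\times B\times C\to\F_2$ a \emph{short product} if it is given by tables $X_{ji},Y_{ji},Z_{ji}$ as
\[
f(\alpha,\beta,\gamma)=\prod_{j=1}^K\sum_{i=1}^rX_{ji}(\alpha)\,Y_{ji}(\beta)\,Z_{ji}(\gamma),\qquad K=O(N^{2\kappa}),\quad r=2^{O(N^{1-\kappa})}.
\]
We first show how to test whether a short product is nonzero somewhere. Then we reduce both satisfiability problems to this test.

\emph{Testing a short product.} For each $\beta$ draw an independent uniform bit, and multiply all the values $Y_{1i}(\beta)$ by it. Write $\Phi(\alpha,\gamma)=\Phi(X(\alpha),Z(\gamma))$ for the resulting sum of Lemma~\ref{lem:sumcheck}. If $f$ is identically zero, then so is $\Phi$. If $f(\alpha,\beta,\gamma)=1$, then $\Phi(\alpha,\gamma)=1$ with probability $1/2$.

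For large $N$ we have $K\le b^\eta$, so Lemma~\ref{lem:sumcheck} applies. Its network has $d=2Kr+1=2^{o(N)}$ input bits. Apply Lemma~\ref{lem:graph} with the lists $(X(\alpha))_{\alpha\in A}$ and $(Z(\gamma))_{\gamma\in C}$. We obtain a graph $G$ and a known integer $F_0$ with
\begin{equation}\label{eq:gap}
\flow(\alpha,\gamma)=F_0+g\,\Phi(\alpha,\gamma)\le W',\qquad dW'\le2^{(1+4\eta)b},\qquad g\ge2^{(1/2-\eta)b}.
\end{equation}
Set $n=\lceil2^{(1+13\eta)N/\lambda}\rceil$, so that $n\ge n^{2c}=\Theta(2^{(1+13\eta)b})$. The size of $G$ is $O(2^{(1+3\eta)b})+2^{N/\lambda+o(N)}=o(n)$, and its capacities are at most $W'\le n$. Pad $G$ to $n$ nodes, and choose $S\supseteq A$ and $T\supseteq C$ of the required sizes. We have
\begin{equation}\label{eq:ratio}
W'/g\le2^{(1/2+5\eta)b}=o(n^c).
\end{equation}
Hence $(1+n^{-c})^2F_0<F_0+g$, and an approximation within $1+n^{-c}$ reveals every $\Phi(\alpha,\gamma)$.

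The construction takes time $n\,2^{o(N)}$, the assumed algorithm takes time $O(n^{\lambda(1-\varepsilon)})$, and there are at most $2^{(1-2c/\lambda)N}$ answers to inspect. If that algorithm is randomized, we repeat it $O(N)$ times and take medians. Repeating the whole test $O(N)$ times brings the error probability down to $2^{-N}$. By~\eqref{eq:eta}, the total time is $O(2^{(1-2\delta)N})$ for some $\delta>0$.

\emph{CNF-SAT.} Let the formula have $M\le2^{N^\kappa}$ clauses. Let $\chi_e(\alpha,\beta,\gamma)\in\F_2$ indicate that clause $e$ is violated. It is the product of three indicators, saying that $\alpha$, $\beta$ and $\gamma$ respectively contain no true literal of $e$. Therefore every monomial in the $\chi_e$ has the form $X(\alpha)Y(\beta)Z(\gamma)$. Choose independent uniform subsets $I_1,\dots,I_{N+2}\subseteq[M]$, and put
\[
f=\prod_{p=1}^{N+2}\Big(1+\sum_{e\in I_p}\chi_e\Big).
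\]
A satisfying assignment has $f=1$. Any other assignment has $f=1$ with probability $2^{-N-2}$. So with probability at least $3/4$, the function $f$ is exactly the indicator of the satisfying assignments. Collect the factors into $O(N^{2\kappa})$ groups of at most $\lceil N^{1-2\kappa}\rceil$ factors, and multiply out each group. A group gives at most $(M+1)^{\lceil N^{1-2\kappa}\rceil}=2^{O(N^{1-\kappa})}$ monomials. Thus $f$ is a short product, and its tables can be computed in time $(|A|+|B|+|C|)2^{o(N)}$. One test decides satisfiability.

\emph{MAX-CNF-SAT.} Let $M\le N^{1+\kappa}$. Divide the clauses into $K=O(N^{2\kappa})$ groups of at most $\lceil N^{1-\kappa}\rceil$ clauses. The condition that exactly $a_j$ clauses of group $j$ are violated is a multilinear polynomial over $\F_2$ in the corresponding $\chi_e$, with $2^{O(N^{1-\kappa})}$ monomials. For each vector $(a_1,\dots,a_K)$, the conjunction of these conditions is therefore a short product. We test all vectors, of which there are at most $(N+1)^K=2^{o(N)}$. The least sum $\sum_ja_j$ of a vector that occurs is the least number of violated clauses. The total time is $O(2^{(1-\delta)N})$.
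\end{proof}

Corollary~\ref{cor:ap} is the case $c_1=c_2=1$.

\section{Generalization to Unit Capacities}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Follow the proof of Theorem~\ref{thm:main} with $c_1=c_2=1$ and a sufficiently small $\eta$, up to the graph $G$ of~\eqref{eq:gap}, and use the same $n$. Multiply all capacities by $\mu=\lceil2^{8\eta b}\rceil$.

Call a node of $G$ \emph{inner} if it is not in $A\cup C\cup\{s^*,t^*\}$. All edges between inner nodes are infinite. For an inner node $u$, let $a_\alpha(u)$ be the total capacity of the edges $s^*\to u$ and $\alpha\to u$. Let $a'_\gamma(u)$ be the total capacity of $u\to t^*$ and $u\to\gamma$. Here the edges at $\alpha$ and $\gamma$ count with their finite capacity $\mu W'$. Restoring capacity $\infty$ on all the other infinite edges does not change $\flow(\alpha,\gamma)$. Hence this value is the largest amount that can be sent from the supplies $a_\alpha$ to the demands $a'_\gamma$ along inner paths of unlimited capacity.

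Form a simple graph $G'$ with unit capacities and four layers, namely $A$, left copies, right copies and $C$. Each inner node $u$ gets $\max_\alpha a_\alpha(u)$ left copies and $\max_\gamma a'_\gamma(u)$ right copies. Join $\alpha$ to the first $a_\alpha(u)$ left copies of $u$, and join the first $a'_\gamma(u)$ right copies of $u$ to $\gamma$. Join all left copies of $u$ to all right copies of $v$ whenever an inner path, possibly of length zero, leads from $u$ to $v$. Inner paths have at most two edges, and a path with two edges ends in a node $v_e$, which has in-degree at most two. So this condition can be tested with a constant number of adjacency queries.

An integral flow from $\alpha$ to $\gamma$ in $G'$ is a matching of units of supply to units of demand that they can reach. By path decomposition, $G'$ has the same flow values on $A\times C$ as the scaled graph $G$. The number of copies is
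\[
O(\mu dW')=O(2^{(1+12\eta)b})=o(n^{2c}).
\]
So after padding, $G'$ has $n$ nodes and $O(n^{1+2c})$ edges. Its two possible flow values on $A\times C$ differ by $\mu g\ge2^{(1/2+7\eta)b}$, which exceeds $2n^c=\Theta(2^{(1/2+6.5\eta)b})$. Additive error $n^c$ therefore reveals every $\Phi(\alpha,\gamma)$. The time for a test is $(n^{1+2c}+n^{2+2c-\varepsilon}+|A||C|)2^{o(N)}$. Since $\lambda=2+2c$, this is $O(2^{(1-2\delta)N})$ for small enough $\eta$ and $\delta$. The rest of the proof is unchanged.
\end{proof}

\section{\GMF}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take the graph $G$ of~\eqref{eq:gap} with $c_1=c_2=1$, $c=1/2$ and a sufficiently small $\eta$. We first check that $\flow(u,v)\le4W'$ for every pair of distinct nodes. The finite edges in the construction of Lemma~\ref{lem:graph} have total capacity $(2d+2)W\le2W'$. Delete them. If $v$ is one of the nodes $v_e$, also delete its at most two incoming edges. Otherwise every remaining path that ends in $v$ is a single edge, and we delete the edge $(u,v)$ if it exists. In both cases we have separated $v$ from $u$ at a cost of at most $4W'$.

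Now add four new nodes. Each receives an edge of capacity $W'$ from every $\alpha\in A$, and sends an edge of capacity $W'$ to every $\gamma\in C$. This raises $\flow(\alpha,\gamma)$ by exactly $4W'$. Nodes of $A$ have no incoming edges and nodes of $C$ have no outgoing edges, so no other old pair is affected. A pair that contains a new node has flow at most $W'$. The largest flow value is therefore
\[
4W'+F_0+g\cdot\max_{\alpha,\gamma}\Phi(\alpha,\gamma)\ \le\ 5W'.
\]
By~\eqref{eq:ratio}, an approximation within $1+n^{-1/2}$ tells whether some $\Phi(\alpha,\gamma)$ equals $1$. This is all that the test in the proof of Theorem~\ref{thm:main} needs.
\end{proof}

\end{document}
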